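\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{{\bf 1}}
\newcommand{\OO}{{\cal O}}

\begin{document}

\title{Jacobi matrices of words and isospectral products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We prove that for almost every finite family of real $2\times2$ matrices, all spectrum
maximizing products are isospectral. This answers a question of Bochi and Laskawiec.
\vskip 2mm

The proof concerns the words in a free group in which some generator occurs only with
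positive exponents. We show that the $\SL_2$-trace of such a word is a composite function
only if the word is a proper power. It follows that the eigenvalues of such words have no
multiplicative relations, besides those coming from powers and from equal traces.
\vskip 2mm

We also prove that such a word is determined up to conjugacy by its $\SL_3$-trace, under a
condition on the singularities of the hypersurface where its $\SL_2$-trace equals $2$.
\end{abstract}

\section{Introduction}

{\bf Summary}. In Section \ref{S2} we assign to a word $au_1\cdots au_N$ a symmetric
$N\times N$ matrix $H$, depending on a representation of the free group in $\SL_2$.
It is real for real representations. We use this twice.

First, a real symmetric matrix has no Jordan blocks. In Section \ref{S3} this allows us
to extract a root of a word from a root of its eigenvalue. Section \ref{S4} contains the
application to spectrum maximizing products.

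Second, real orthogonal matrices are bounded. In Section \ref{S5} we show that an equality of
$\SL_3$-traces provides a rational orthogonal matrix conjugating the two matrices $H$.
If it has no poles, it is constant, and the words are conjugate. Section \ref{S5} does not
depend on Sections \ref{S3} and \ref{S4}.

\subsection{Isospectral words in dimension two}

\paragraph{1. Spectrum maximizing products.}
Fix $r\geq2$. Let $F$ be the free group on $r$ letters. A {\it positive word} is a nonempty
word without inverse letters. It is {\it primitive} if it is not a power of a shorter word.
Denote by $|w|$ the length of $w$, and by $\varrho(M)$ the spectral radius of a matrix $M$.

The joint spectral radius of a tuple $A=(A_1,\dots,A_r)$ of $d\times d$ matrices is
$$
{\rm JSR}(A):=\lim_{n\to\infty}\ \max_{|w|=n}\|w(A)\|^{1/n},
$$
where $w$ runs over positive words. One has $\varrho(w(A))^{1/|w|}\leq{\rm JSR}(A)$.
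A primitive positive word for which equality holds is a {\it spectrum maximizing product},
or SMP, of $A$.

Two positive words are {\it $d$-isospectral} if their values on every tuple of complex
$d\times d$ matrices have the same characteristic polynomial. Cyclic rotations of a word
are isospectral. Horowitz \cite{Ho} found other examples for $d=2$. The shortest pair is
$a^2bab^2$ and $b^2aba^2$.

Bochi and Laskawiec \cite{BL} proved that these two words are both SMPs on a nonempty open
set of pairs. So SMPs are not generically unique. They asked whether, for almost every pair
of real $2\times2$ matrices, all SMPs are $2$-isospectral \cite[Question 5.2]{BL}.
The answer is yes.

\begin{theorem}\label{SMP}
Let $d=2$ or $d=3$. For Lebesgue almost every $r$-tuple of real $d\times d$ matrices, any two
spectrum maximizing products are $d$-isospectral. In particular, they have the same length.
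\end{theorem}

The main point is to exclude identities between spectral radii of words of different
lengths. We do this for a larger class of words.

\paragraph{2. Composite traces.}
Set $X:={\rm Hom}(F,\SL_2(\C))=\SL_2(\C)^r$. Let $\OO$ be its ring of regular functions, and
$K$ its function field. The ring $\OO$ is factorial, and its units are constants.
For $w\in F$ set $T_w(\rho):=\tr\rho(w)$.

\begin{definition}
An element of $F$ is {\em semipositive} if, for some free basis $a,b_1,\dots,b_{r-1}$,
it is conjugate to a word
\begin{equation}\label{word}
w=au_1\,au_2\cdots au_N,\qquad N\geq1,\quad u_i\in\langle b_1,\dots,b_{r-1}\rangle .
\end{equation}
The elements $u_i$, which may be trivial, are the {\em gaps} of $w$.
\end{definition}

Every positive word is semipositive.

Define the Chebyshev polynomials by $C_e(\mu+\mu^{-1})=\mu^e+\mu^{-e}$.
Then $T_{v^e}=C_e(T_v)$. Here is the converse.

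\begin{theorem}\label{ROOT}
Let $w$ be semipositive. Suppose that $T_w=h(Q)$, where $Q\in\OO$ and $h$ is a complex
polynomial of degree $e$. Then $w$ is an $e$-th power in $F$.
\end{theorem}

\begin{corollary}\label{FIB}
Let $w$ be semipositive and not a proper power. Then the general fiber of the word map
$w:\SL_2(\C)^r\to\SL_2(\C)$ is irreducible.
\end{corollary}

\paragraph{3. Independence of eigenvalues.}
Let $\lambda_w$ be a solution of $\lambda+\lambda^{-1}=T_w$ in an algebraic closure of $K$.

\begin{theorem}\label{IND}
Let $w_1,\dots,w_k$ be semipositive elements, none of them a proper power, with pairwise
distinct functions $T_{w_i}$. If $\prod_i\lambda_{w_i}^{n_i}$ is a constant, where
$n_i\in\Z$, then all $n_i$ are zero.
\end{theorem}

For example, take a compact oriented hyperbolic surface with nonempty geodesic boundary.
A closed geodesic which crosses some non-separating proper arc, always in the same direction,
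is semipositive. Its length is $2\,\bigl|\log|\lambda_w|\bigr|$, and the holonomies of
hyperbolic structures fill an open subset of $\SL_2(\R)^r$. So, for almost every hyperbolic
structure, the distinct lengths of such primitive geodesics are linearly independent over $\Q$.

\subsection{Isospectral words in dimension three}

\paragraph{1. A criterion.}
It is an open problem whether non-conjugate elements of $F$ can have the same trace in all
representations to $\SL_3(\C)$, see \cite{LLM} and \cite[Problem 10.9]{Ka}. It is open for
positive words as well \cite{BL}, \cite{V}. {\it We do not solve this problem in general.}
We solve it for the words described in the next theorem.

A subvariety of $X$ is called {\it real} if its points lying in $X(\R):=\SL_2(\R)^r$ are
Zariski dense in it.

\begin{theorem}\label{THREE}
Let $w$ be semipositive. Assume the following.
\begin{enumerate}
\item The function $T_w-2$ is irreducible in $\OO$.
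\item Every irreducible component of the set $\{T_w=2,\ dT_w=0\}$ which has codimension two
in $X$ is real.
\end{enumerate}
Let $w'\in F$ satisfy $\tr\rho(w')=\tr\rho(w)$ for all $\rho:F\to\SL_3(\C)$.
Then $w'$ is conjugate to $w$.
\end{theorem}

Condition 2) is empty if the hypersurface $T_w=2$ is normal. No condition is imposed on $w'$.
Together with Theorem \ref{SMP}, this gives the following.

\begin{corollary}
For almost every tuple of real $3\times3$ matrices, if one SMP satisfies conditions 1) and 2),
then it is the only SMP up to cyclic rotation.
\end{corollary}

\paragraph{2. Example.}
Let $r=2$. Then $T_w$ is a polynomial $f_w$ in $x=\tr a$, $y=\tr b$, $z=\tr ab$.
For semipositive $w$, both conditions hold if $f_w-2$ is irreducible and the surface $f_w=2$
has finitely many singular points. Indeed, the factors of an invariant function are
invariant, which gives 1). The map $(x,y,z):X\to\C^3$ has three dimensional fibers. It is a
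submersion away from the commuting pairs. These form an irreducible fourfold, on which $T_w$
is not constant. So the set in 2) has codimension at least three.

For the Horowitz word $w=a^2bab^2$ one has
$$
f_w-2=xyz^2-(x^2+y^2-1)z-2 .
$$
This is a smooth conic over $\C(z)$, with coprime coefficients in $\C[z]$. So it is irreducible.
The singular points of the surface are $x=y=\pm i/\sqrt2$, $z=2$. Thus the conditions of
Theorem \ref{THREE} hold, although $T_w$ does not determine $w$.

\paragraph{3. Comments.}
Laskawiec \cite{L} proved generic uniqueness of the SMP in several explicit regions of the space
of pairs of $2\times2$ matrices. Theorem \ref{SMP} applies to the whole space.

Bandman and Kunyavskii \cite{BK} related composite trace polynomials to the equidistribution of
word maps on $\SL_2({\mathbb F}_q)$, and studied when the corresponding words are proper powers.
The reduction to Chebyshev polynomials, our Lemma \ref{CHEB}, goes back to them.

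Proposition \ref{BORG} is a discrete form of the theorem of Borg and Hochstadt that closed
spectral gaps force a shorter period \cite{Bo}, \cite{Hoc}. We include a proof in the form
we need. The degree count in Lemma \ref{SHAPE} follows Horowitz \cite{Ho}.

Section \ref{S5} adapts a method of spectral graph theory to a function field. Graphs which
are cospectral and have cospectral complements are related by an orthogonal matrix fixing the
vector $(1,\dots,1)$ \cite{JN}. Wang and Xu \cite{WX}, and Wang and Yu \cite{WY}, gave arithmetic
conditions which force this matrix to be integral. In our setting the place of the complement
is taken by the third dimension, and the place of the primes by the divisors of $X$.

\section{The Jacobi matrix of a word}\label{S2}

\paragraph{1. Cyclic sequences of matrices.}
Let $e_1,e_2$ be the standard basis of $\C^2$. Denote by $q(g)$ the upper right entry of a
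matrix $g$. A matrix $g\in\SL_2(\C)$ with $q(g)\neq0$ can be uniquely written as
\begin{equation}\label{abc}
g=\begin{pmatrix}\alpha/\beta&1/\beta\\ \alpha\gamma/\beta-\beta&\gamma/\beta\end{pmatrix}.
\qquad\mbox{Set}\quad
L(E):=\begin{pmatrix}1&0\\E&1\end{pmatrix}.
\end{equation}
Replacing $g$ by $L(E)g$ adds $E$ to $\gamma$, and does not change $\alpha,\beta$.

Take such matrices $g_i$, $i\in\Z/N\Z$, with coordinates $\alpha_i,\beta_i,\gamma_i$.
Their {\it Jacobi matrix} $H$ is the symmetric matrix of the following quadratic form
on $\C^N$:
\begin{equation}\label{form}
\sum_{i\in\Z/N\Z}\Bigl(\gamma_i\varphi_{i-1}^2-2\beta_i\varphi_{i-1}\varphi_i
+\alpha_i\varphi_i^2\Bigr).
\end{equation}
Set $M(E):=L(E)g_1\cdots L(E)g_N$.

\begin{lemma}\label{DET}
There is an isomorphism ${\rm Ker}(M(E)-1)\to{\rm Ker}(H+E)$. It sends $v_N=v_0$ to the
sequence of the first coordinates of the vectors $v_i$ defined by $v_{i-1}=L(E)g_iv_i$.
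One has
\begin{equation}\label{det}
\det(H+E)=\beta_1\cdots\beta_N\,\bigl(\tr M(E)-2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $E=0$. Write $v_i=(\varphi_i,\pi_i)^t$. The equation $v_{i-1}=g_iv_i$
is equivalent to
$$
\pi_i=\beta_i\varphi_{i-1}-\alpha_i\varphi_i,\qquad
\pi_{i-1}=\gamma_i\varphi_{i-1}-\beta_i\varphi_i .
$$
So we get two expressions for each $\pi_i$. They agree if and only if $H\varphi=0$.
This proves the first claim.

Fix the $\alpha_i$ and $\beta_i$. Both sides of (\ref{det}) have degree at most one in each
$\gamma_i$. So they are squarefree polynomials in the $\gamma_i$. By the first claim they have
the same zeros. On both sides the coefficient of $\gamma_1\cdots\gamma_N$ is $1$.
\end{proof}

\begin{lemma}\label{GAP}
Let the $g_i$ be real, and let $E_0$ be a multiple root of $(\tr M(E))^2-4$. Then $E_0$ is
exactly a double root, and $M(E_0)=\pm1$.
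\end{lemma}

\begin{proof}
Replacing $g_N$ by $-g_N$ if necessary, assume that $\tr M(E_0)=2$. The matrix $H$ is real
symmetric, hence diagonalizable. By Lemma \ref{DET} the multiplicity of $E_0$ equals
$\dim{\rm Ker}(M(E_0)-1)$.
\end{proof}

\paragraph{2. Semipositive words.}
Given a word (\ref{word}) and $\rho\in X$, set $g_i:=\rho(au_i)$. We get a Jacobi matrix
$H_w$ with entries in $K$. Its values on $X(\R)$, where defined, are real.

Let $\rho_E$ be the representation obtained from $\rho$ by replacing $\rho(a)$ with
$L(E)\rho(a)$. Then
$$
\rho_E(w)=M(E),\qquad H_w(\rho_E)=H_w(\rho)+E .
$$
The poles of $H_w$ lie on the hypersurfaces
$$
D_u:=\{\rho\in X\mid q(\rho(au))=0\},\qquad u\in\langle b_1,\dots,b_{r-1}\rangle .
$$

\begin{lemma}\label{DU}
i) If $v\in F$ and $v\neq1$, then $q(\rho(v))$ does not vanish identically on $X$.

ii) The $D_u$ are real, irreducible and pairwise distinct.
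\end{lemma}

\begin{proof}
i) Otherwise $\rho(v)$ preserves the line $\C e_2$ for all $\rho$. Conjugating $\rho$, we see
that it preserves every line. Since $X$ is connected, $\rho(v)=1$ for all $\rho$. But $F$
embeds into $\SL_2(\C)$.

ii) In the basis $au,b_1,\dots,b_{r-1}$, the set $D_u$ is the product of the lower triangular
subgroup and $\SL_2(\C)^{r-1}$. So it is real and irreducible. If $D_u=D_{u'}$, then varying
$\rho(a)$ we see that $\rho(u)e_2$ and $\rho(u')e_2$ are always proportional. So $u=u'$ by i).
\end{proof}

\section{Roots of words and roots of eigenvalues}\label{S3}

\subsection{Composite traces}

\paragraph{1. The outer polynomial.}

\begin{lemma}\label{CHEB}
Let $w$ be a word (\ref{word}), and $T_w=h(Q)$ as in Theorem \ref{ROOT}. Then $e$ divides $N$.
After an affine change of $Q$, one has $h=C_e$.
\end{lemma}

\begin{proof}
The function $Q$ takes finitely many values on each conjugation orbit. So it is invariant.
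Let $Q_0(s)$ be its value at $a={\rm diag}(s,s^{-1})$, $b_j=1$. It is a Laurent polynomial, and
$$
h(Q_0(s))=s^N+s^{-N},\qquad Q_0(s)=Q_0(s^{-1}).
$$
So its top degree is $n=N/e$. Let $\zeta^n=1$ and $Q_1(s):=Q_0(\zeta s)$. Then
$h(Q_1)=h(Q_0)$, and $Q_0,Q_1$ have the same top term. Write $h(x)-h(y)=(x-y)k(x,y)$.
The top terms in $k(Q_1,Q_0)$ do not cancel, so $k(Q_1,Q_0)\ne0$ and $Q_1=Q_0$.
Therefore $Q_0=c(s^n+s^{-n})+c'$. Normalizing $c=1$, $c'=0$, we get $h=C_e$.
\end{proof}

\paragraph{2. Closed gaps force a shorter period.}

\begin{proposition}\label{BORG}
Let $g_1,\dots,g_N$ be real matrices (\ref{abc}). Suppose that $\tr M(E)=C_e(Q(E))$ for some
$Q\in\C[E]$. Set $n:=N/e$. Then $\beta_{i+n}^2=\beta_i^2$ for all $i$.
\end{proposition}

\begin{proof}
We work in the field $\C((E^{-1}))$, and write $\deg$ for the degree in $E$.
By (\ref{det}), $\deg Q=n$.

1. {\it A polynomial root of $M$.} Define a polynomial $S_e$ by
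$\mu^e-\mu^{-e}=(\mu-\mu^{-1})S_e(\mu+\mu^{-1})$. Then
$$
(\tr M)^2-4=(Q^2-4)\,S_e(Q)^2 .
$$
By Lemma \ref{GAP}, the roots of $S_e(Q(E))$ are simple, and $M-M^{-1}$ vanishes at each
of them. So
$$
Y:=\frac12\Bigl(Q+\frac{M-M^{-1}}{S_e(Q)}\Bigr)
$$
has polynomial entries. Let $\mu$ be the solution of $\mu+\mu^{-1}=Q$ of degree $n$.
The eigenvalues of $M$ are $\mu^{\pm e}$. On the corresponding eigenlines $Y$ acts by
$\mu^{\pm1}$. So $Y\in\SL_2(\C[E])$.

2. {\it The eigenlines.} One has
$$
L(E)g_i\binom1m=\frac{\alpha_i+m}{\beta_i}\binom1{E+\gamma_i-\beta_i^2/(\alpha_i+m)} .
$$
The periodic continued fraction
\begin{equation}\label{cf}
m_{i-1}=E+\gamma_i-\frac{\beta_i^2}{\alpha_i+m_i},\qquad i\in\Z/N\Z,
\end{equation}
converges and defines series $m_i=E+O(1)$. Let
$M^{(i)}:=L(E)g_{i+1}\cdots L(E)g_{i+N}$. Then $(1,m_i)^t$ is its eigenvector, with an eigenvalue
of degree $N$, that is $\mu^e$.

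The entry $M^{(i)}_{12}$ has degree $N-1$, with the leading coefficient $\prod_j\beta_j^{-1}$.
So the other eigenvector can be written as $(1,\widetilde m_i)^t$, and
$m_i\widetilde m_i=-M^{(i)}_{21}/M^{(i)}_{12}$. Since $\deg M^{(i)}_{21}\leq N$, we get
$\deg\widetilde m_i\leq0$.

3. {\it Comparing $Y$ with the first $n$ factors.} Set $P:=L(E)g_1\cdots L(E)g_n$. Then
$PM^{(n)}=MP$, and
$$
P\binom1{m_n}=\kappa\binom1{m_0},\qquad
P\binom1{\widetilde m_n}=\widetilde\kappa\binom1{\widetilde m_0}.
$$
Here $\deg\kappa=n$. Taking determinants, we get $\deg\widetilde\kappa=-n$.
Let $R:=Y^{-1}P\in\SL_2(\C[E])$. Then
$$
R_{11}+R_{12}m_n=\kappa\mu^{-1},\qquad R_{11}+R_{12}\widetilde m_n=\widetilde\kappa\mu .
$$
Both right hand sides have degree $0$. Subtracting, we get $\deg R_{12}<0$. So $R_{12}=0$.
Therefore there are a constant $c$ and a polynomial $p$ such that
$$
m_0=c\,m_n+p,\qquad \widetilde m_0=c\,\widetilde m_n+p .
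$$
The second equation shows that $p$ is a constant. Then the first gives $c=1$.

So $m_0-m_n$ is a constant. Suppose that $m_{i-1}-m_{i-1+n}$ is a constant. The terms of
negative degree in (\ref{cf}) give
$$
\frac{\beta_i^2}{\alpha_i+m_i}=\frac{\beta_{i+n}^2}{\alpha_{i+n}+m_{i+n}} .
$$
Hence $\beta_i^2=\beta_{i+n}^2$, and $m_i-m_{i+n}$ is a constant. The claim follows by induction.
\end{proof}

\paragraph{3. Proof of Theorem \ref{ROOT}.}
By Lemma \ref{CHEB} we may assume that $T_w=C_e(Q)$. Take $\rho\in X(\R)$ outside the $D_{u_i}$,
and apply Proposition \ref{BORG} to the polynomial $Q(\rho_E)$. We get
$$
q(\rho(au_i))^2=q(\rho(au_{i+n}))^2 .
$$
Such $\rho$ are Zariski dense. So $D_{u_i}=D_{u_{i+n}}$, and $u_i=u_{i+n}$ by Lemma \ref{DU}.
Thus $w=(au_1\cdots au_n)^e$. \qed

\paragraph{4. Proof of Corollary \ref{FIB}.}
By the L\"uroth theorem, the algebraic closure of $\C(T_w)$ in $K$ is the function field of a
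rational curve. The integral closure of $\C[T_w]$ in this field lies in $\OO$. So it is the ring
of a smooth affine rational curve with only constant units, that is a polynomial ring $\C[Q]$.
By Theorem \ref{ROOT}, $\C[Q]=\C[T_w]$. Therefore $T_w^{-1}(t)$ is irreducible for general $t$.

Let $g\in\SL_2(\C)$ have such a trace $t\neq\pm2$, and let $Z$ be its centralizer. Then
$T_w^{-1}(t)=\SL_2(\C)\times_Zw^{-1}(g)$. Since $Z$ is connected, $w^{-1}(g)$ is irreducible. \qed

\subsection{Independence of eigenvalues}

If $T_w$ is not constant, then $\lambda_w\notin K$. Indeed, otherwise $\lambda_w$ and its inverse
would lie in $\OO$, being integral over it. So $K(\lambda_w)$ is a quadratic extension of $K$.

\begin{lemma}\label{FIELD}
Let $w,w'$ be semipositive and not proper powers. If $K(\lambda_w)=K(\lambda_{w'})$, then
$T_w=T_{w'}$.
\end{lemma}

\begin{proof}
Let ${\cal U}$ be the group of elements of $K(\lambda_w)$ which have norm one and are integral
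over $\OO$. Let us show that ${\cal U}/\{\pm1\}$ is cyclic.

Write $w$ in the form (\ref{word}). Let $E$ be the coordinate $\gamma$ of $\rho(a)$. Let $K_0$ be
the field generated by its coordinates $\alpha,\beta$ and by the entries of the $\rho(b_j)$.
Then $K=K_0(E)$ and $\OO\subset K_0[E]$. The function $T_w$ has degree $N\geq1$ in $E$. So the
place $E=\infty$ splits in $K(\lambda_w)$ into two places $\infty_\pm$. In particular, the field
of constants of $K(\lambda_w)$ is $K_0$.

An element of ${\cal U}$ has no zeros or poles at finite places, and has opposite orders at
$\infty_\pm$. If these orders vanish, it lies in $K_0$, and so equals $\pm1$. Thus the order at
$\infty_+$ embeds ${\cal U}/\{\pm1\}$ into $\Z$.

Let $\mu$ be a generator. Then $Q:=\mu+\mu^{-1}$ lies in $\OO$. We have $\lambda_w=\pm\mu^{\pm e}$
with $e\geq1$, and so $T_w=\pm C_e(Q)$. By Theorem \ref{ROOT}, $e=1$. The same applies to $w'$.
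So $T_w=\pm T_{w'}$. Evaluating at the trivial representation, we see that the sign is plus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IND}]
Let $G$ be the Galois group of $K(\lambda_{w_1},\dots,\lambda_{w_k})$ over $K$. It acts by
$\sigma(\lambda_{w_i})=\lambda_{w_i}^{\chi_i(\sigma)}$, where $\chi_i:G\to\{\pm1\}$ are nontrivial
characters. By Lemma \ref{FIELD} they are distinct. Apply $\sigma$ to the given relation, raise
it to the power $\chi_j(\sigma)$, and multiply over $\sigma\in G$. By orthogonality of
characters, $\lambda_{w_j}^{n_j|G|}=1$. So $n_j=0$.
\end{proof}

\section{Spectrum maximizing products}\label{S4}

\paragraph{1. Isospectral powers.}

\begin{lemma}\label{POW}
Let $w,w'$ be primitive positive words, $k,k'\geq1$ and $d\geq2$. Suppose that $w(A)^k$ and
$w'(A)^{k'}$ have a common eigenvalue for every tuple $A$ of complex $d\times d$ matrices.
Then $w$ and $w'$ are $d$-isospectral.
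\end{lemma}

\begin{proof}
The characteristic polynomial of a positive word $v$ in generic matrices is irreducible.
Indeed, it is monic with polynomial coefficients. So it suffices to check this after replacing
all letters by one generic matrix. Then its roots are the $|v|$-th powers of the eigenvalues
of that matrix. They are distinct, and the Galois group permutes them transitively.

So $w^k$ and $w'^{k'}$ are $d$-isospectral. Restricting to $\SL_2\subset{\rm GL}_d$, we get
$\lambda_w^k=\lambda_{w'}^{\pm k'}$. A primitive positive word is not a proper power in $F$.
So $T_w=T_{w'}$ by Theorem \ref{IND}, and then $k=k'$.

If all entries of the $A_j$ are positive, the spectral radii of $w(A)$ and $w'(A)$ are
eigenvalues, by Perron's theorem. They are equal, since their $k$-th powers are equal. Such
tuples are Zariski dense. So the two irreducible characteristic polynomials have a common root,
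and hence coincide.
\end{proof}

\paragraph{2. Proof of Theorem \ref{SMP}.}
Fix primitive positive words $w,w'$ which are not $d$-isospectral. There are countably many such
pairs. So it suffices to show that the real tuples $A$ for which both words are SMPs lie in
a finite union of algebraic hypersurfaces.

Set $v:=w^{|w'|}$ and $v':=w'^{|w|}$. These words have the same length $l$. If $w,w'$ are SMPs of
$A$, then $\varrho(v(A))=\varrho(v'(A))$. Say that a real matrix has type I if it has a real
eigenvalue of maximal modulus, and type II otherwise. If $w(A)$ has type I, then $\varrho(v(A))^2$
is an eigenvalue of $v(A)^2$. If it has type II, then $\varrho(v(A))^2$ is an eigenvalue of
$\Lambda^2v(A)$. The same holds for $w'$. There are the following cases.

\begin{enumerate}
\item {\it Both $w(A)$ and $w'(A)$ have type I.} Then the resultant of the characteristic
polynomials of $v(A)^2$ and $v'(A)^2$ vanishes. By Lemma \ref{POW} it is a nonzero polynomial in $A$.

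\item {\it The types are different.} Then, say, $v(A)^2$ and $\Lambda^2v'(A)$ have a common
eigenvalue. The corresponding resultant is nonzero. Indeed, if all letters are
${\rm diag}(t_1,\dots,t_d)$, the eigenvalues are $t_i^{2l}$ and $(t_jt_k)^l$ with $j\neq k$.

\item {\it Both have type II, and $d=3$.} Then $v(\Lambda^2A)$ and $v'(\Lambda^2A)$ have a common
eigenvalue. The map $\Lambda^2$ from $3\times3$ matrices to $3\times3$ matrices is dominant.
So the resultant is nonzero by Lemma \ref{POW}.

\item {\it Both have type II, and $d=2$.} Then
$$
{\rm JSR}(A)^2=|\det w(A)|^{1/|w|}\leq\max_j|\det A_j|\leq\max_j\varrho(A_j)^2\leq{\rm JSR}(A)^2 .
$$
So every letter of $w$ has the maximal $|\det A_j|$, and the same holds for $w'$. Since $w,w'$ are
distinct and primitive, together they involve at least two letters. So
$\det A_i=\pm\det A_j$ for some $i\neq j$.
\end{enumerate}
Theorem \ref{SMP} is proved. \qed

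\section{Traces in dimension three}\label{S5}

In this Section we prove Theorem \ref{THREE}. Let $w$ be written as in (\ref{word}).
Restricting to $\SL_2\subset\SL_3$, we get $T_w=T_{w'}$. Denote this function by $T$.

\subsection{The orthogonal matrix}

\paragraph{1. The second word is semipositive.}

\begin{lemma}\label{SHAPE}
The element $w'$ is conjugate to a word $au_1'\cdots au_N'$, with the same $N$ and the same basis.
\end{lemma}

\begin{proof}
Let $w'$ be cyclically reduced, with $n$ letters $a^{\pm1}$. Evaluating at
$a={\rm diag}(s,s,s^{-2})$, $b_j=1$, we see that the exponent sum of $a$ in $w'$ is $N$.
In particular, $n\geq1$.

Up to conjugation, $\rho_E(w')=\prod_{j=1}^nL(\pm E)\rho(v_j)$. Each $v_j$ has the form $au$ or
$ua^{-1}$, or else $aua^{-1}$ or $u$ with $u\neq1$. So $v_j\neq1$. The coefficient of $E^n$ in
$T(\rho_E)$ is $\pm\prod_jq(\rho(v_j))$. It is nonzero by Lemma \ref{DU}. So $n=N$ by (\ref{det}),
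and the letter $a^{-1}$ does not occur.
\end{proof}

Let $H$ and $H'$ be the Jacobi matrices of $w$ and $w'$. By (\ref{det}), the monic polynomials
$\det(H+E)$ and $\det(H'+E)$ are both proportional to $T(\rho_E)-2$. So they coincide.
Denote this polynomial by $f(E)\in K[E]$.

The map $(\rho,E)\mapsto(\rho_E,E)$ is an automorphism of $X\times\C$, defined over $\R$.
It gives an isomorphism
\begin{equation}\label{Z}
\widetilde Z:=\{(\rho,E)\mid T(\rho_E)=2\}\ \stackrel{\sim}{\longrightarrow}\ \{T=2\}\times\C .
\end{equation}
So by condition 1) and the Gauss lemma, $f$ is irreducible over $K$.

\paragraph{2. The contribution of the third dimension.}
Set $\one:=(1,\dots,1)^t$.

\begin{proposition}\label{MOM}
One has $\one^tH^k\one=\one^tH'^k\one$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Take a point $\rho$ at which $H$ and $H'$ are defined and have $0$ as a simple eigenvalue.
By Lemma \ref{DET}, $M:=\rho(w)$ is unipotent and different from $1$. Let $v_0$ be its fixed vector.
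Define $v_i$ and $\varphi\in{\rm Ker}\,H$ as in that Lemma, so that $v_0=g_1\cdots g_iv_i$.
There is $\tau\neq0$ such that
$$
Mx=x+\tau\det(v_0,x)\,v_0,\qquad x\in\C^2 .
$$
The rotated product $g_{i+1}\cdots g_{i+N}$ is given by the same formula, with $v_i$ in place of
$v_0$. Its upper right entry is $\tau\varphi_i^2$. Therefore
\begin{equation}\label{d1}
\frac{d}{dE}T(\rho_E)\Big|_{E=0}=\tau\sum_i\varphi_i^2 .
\end{equation}
This is nonzero by (\ref{det}).

Now define a representation $\sigma_\varepsilon$ in $\C^2\oplus\C$ by
$$
\sigma_\varepsilon(a):=\begin{pmatrix}1&\varepsilon e_2\\ \varepsilon e_1^t&1\end{pmatrix}
\begin{pmatrix}\rho(a)&0\\0&1\end{pmatrix},\qquad
\sigma_\varepsilon(b_j):=\begin{pmatrix}\rho(b_j)&0\\0&1\end{pmatrix}.
$$
It takes values in $\SL_3(\C)$, since $e_1^te_2=0$. We have
$$
\sigma_\varepsilon(w)=\begin{pmatrix}M&\varepsilon\xi\\ \varepsilon\eta&1\end{pmatrix}
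+O(\varepsilon^2),\qquad
\xi=\sum_{i=0}^{N-1}g_1\cdots g_ie_2,\qquad \eta=\sum_{i=0}^{N-1}e_1^tg_{i+1}\cdots g_N .
$$
Note that $\eta v_0=\det(v_0,\xi)=\sum_i\varphi_i$. The matrix $M-1$ has zero determinant, and its
adjugate is $1-M$. So
\begin{equation}\label{d2}
\det(\sigma_\varepsilon(w)-1)=\varepsilon^2\,\eta(M-1)\xi+O(\varepsilon^3)
=\varepsilon^2\tau\Bigl(\sum_i\varphi_i\Bigr)^2+O(\varepsilon^3).
\end{equation}

For $g\in\SL_3(\C)$ one has $\det(g-1)=\tr g-\tr g^{-1}$. Apply the equality of traces to
$\sigma_\varepsilon$ and to its dual. We see that the left hand side of (\ref{d2}) is the same for
$w$ and $w'$. So is the left hand side of (\ref{d1}). Hence the ratio
\begin{equation}\label{ratio}
\frac{(\one^t\varphi)^2}{\varphi^t\varphi}
\end{equation}
is the same for the null vectors of $H$ and $H'$.

Now take a general $\rho\in X$. Since $f$ is irreducible, its roots $E_1,\dots,E_N$ at $\rho$ are
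distinct. Apply the above to the points $\rho_{E_j}$. We find that the ratio (\ref{ratio}) takes
the same value $c_j$ on the eigenvectors of $H(\rho)$ and $H'(\rho)$ with the eigenvalue $-E_j$.
Eigenvectors of a symmetric matrix with distinct eigenvalues are orthogonal. So both sides of
the required identity equal $\sum_jc_j(-E_j)^k$.
\end{proof}

Since $f$ is irreducible, the vectors $H^k\one$, $0\leq k<N$, form a basis of $K^N$. The same holds
for $H'$. Define $U\in{\rm GL}_N(K)$ by $UH^k\one=H'^k\one$. The two matrices have the same
characteristic polynomial, and by Proposition \ref{MOM} the two bases have the same Gram matrix.
Thus
\begin{equation}\label{U}
UH=H'U,\qquad U^tU=1 .
\end{equation}

\subsection{The orthogonal matrix is constant}

\begin{proposition}\label{CONST}
The matrix $U$ is constant.
\end{proposition}

\begin{proof}
At the points of $X(\R)$ where $U$ is defined, it is real and orthogonal. So its entries are
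bounded by $1$ there. Let $D\subset X$ be an irreducible hypersurface. Let us show that $U$ has
no pole along $D$.

1. {\it Suppose that $D$ is real.} Let an entry of $U$ be $g/h$, where $g,h\in\OO$ are coprime and
$h$ vanishes on $D$. Choose a real point of $D$ at which $g\neq0$. It is a limit of real points
with $h\neq0$. Along them $g/h$ is unbounded. This is a contradiction.

2. {\it Suppose that $D$ is not real.} Let $\OO_D\subset K$ be its discrete valuation ring.
By Lemma \ref{DU}, $D$ is none of the $D_u$. So $H$ and $H'$ have entries in $\OO_D$, and $f$ differs
from $T(\rho_E)-2$ by a unit of $\OO_D$. Consider the domain
$$
{\cal A}:=\OO_D[E]/(f).
$$
Its local rings at the maximal ideals are the local rings of $\widetilde Z$ at the prime divisors
$\Delta\subset\widetilde Z$ which dominate $D$. Suppose that $\widetilde Z$ is singular along such
a $\Delta$. Then $\Delta$ is a component of its singular set, of codimension two in $X\times\C$.
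By (\ref{Z}) and condition 2), real points are dense in $\Delta$. Then they are dense in $D$, which
is not the case. So ${\cal A}$ is a Dedekind domain.

Let $E$ act on $K^N$ by $-H'$. Then $K^N$ is a one dimensional space over the fraction field of
${\cal A}$. This field acts by symmetric operators. Consider the lattices
$$
{\cal L}':=\OO_D^N,\qquad {\cal L}:=U\OO_D^N .
$$
By (\ref{U}), both are ${\cal A}$-modules, and both are self-dual for the standard bilinear form.
Since ${\cal A}$ is Dedekind, ${\cal L}=I{\cal L}'$ for a fractional ideal $I$. The lattice dual to
$I{\cal L}'$ is
$$
\{x\mid Ix\subset{\cal L}'\}=I^{-1}{\cal L}' .
$$
So $I=I^{-1}$, that is $I={\cal A}$. Thus ${\cal L}={\cal L}'$, and $U$ has entries in $\OO_D$.

3. Since $X$ is smooth, $U$ is regular on $X$. Its restriction to a coset of a real unipotent
one-parameter subgroup in $X(\R)$ is a bounded polynomial, and so is constant. These subgroups
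generate $X(\R)$, which is Zariski dense in $X$. So $U$ is constant.
\end{proof}

\subsection{Recovering the word}

Let $\delta_i$, $i\in\Z/N\Z$, be the standard basis of $\C^N$. For each $u$ which is a gap of $w$
or of $w'$, set
$$
A_u:=\sum_{u_i=u}\delta_i\delta_i^t,\qquad
G_u:=\sum_{u_i=u}\delta_{i-1}\delta_{i-1}^t,\qquad
J_u:=\sum_{u_i=u}\delta_i\delta_{i-1}^t,\qquad B_u:=J_u+J_u^t .
$$
Define the primed matrices in the same way, using $w'$. Let $\alpha_u,\beta_u,\gamma_u\in K$ be the
coordinates (\ref{abc}) of $\rho(au)$. By (\ref{form}),
$$
H=\sum_u\bigl(\alpha_uA_u-\beta_uB_u+\gamma_uG_u\bigr).
$$

The functions $\alpha_u,\beta_u,\gamma_u$, taken for all $u$, are linearly independent over $\C$.
Indeed, multiply a linear relation by $q(\rho(au))$ and restrict it to $D_u$. By Lemma \ref{DU}, only
the three terms indexed by $u$ remain. They give a relation between $p$, $1$ and $p^{-1}$, where
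$p$ is the upper left entry of $\rho(au)$. But $p$ is not constant on $D_u$.

So by Proposition \ref{CONST}, the matrix $U$ conjugates $A_u,B_u,G_u$ to $A'_u,B'_u,G'_u$.
If $A_u=1$ for some $u$, then $A'_u=1$, and both words equal $(au)^N$. Assume that this is not
the case. Then in each of the two words, every maximal run of equal gaps has a beginning.

The matrix $W_0:=G_u(1-A_u)$ is the projector onto the span of the $\delta_j$ with $u_j\neq u$
and $u_{j+1}=u$. Set $W_k:=J_u^kW_0$. It sends such a $\delta_j$ to $\delta_{j+k}$ if the run
starting at $u_{j+1}$ has length at least $k$, and to zero otherwise. It follows that
$$
W_1=B_uW_0,\qquad W_{k+1}=B_uW_k-W_{k-1}W_k^tW_k\quad(k\geq1),\qquad
J_u=\sum_{k\geq0}W_{k+1}W_k^t .
$$
The same formulas hold for $w'$. Conjugation by the orthogonal matrix $U$ commutes with
transposition. So $U$ conjugates $J_u$ to $J_u'$. Therefore
$$
\tr\bigl(J'_{u_N}\cdots J'_{u_1}\bigr)=\tr\bigl(J_{u_N}\cdots J_{u_1}\bigr)\geq1 .
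$$
The left hand side counts the cyclic rotations of $(u'_1,\dots,u'_N)$ which are equal to
$(u_1,\dots,u_N)$. So $w'$ is conjugate to $w$. Theorem \ref{THREE} is proved. \qed

\paragraph{Remark.} Condition 1) was used to construct $U$. Condition 2) was used only to exclude
its poles along hypersurfaces which are not real. We do not know how to remove either condition.
Nor does the argument cover words which are not semipositive: for those, the substitution
$\rho\mapsto\rho_E$ adds to the Jacobi matrix an indefinite form, and the boundedness is lost.

\end{document}
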